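\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{problem*}{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\begin{document}

\title{Lower Bounds for the Least Prime in Strong Multiplicity One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct distinct cuspidal automorphic representations of $\GL_n$ over $\Q$, of the same conductor $f$, whose local components agree at every prime up to a constant times $(\log f/\log\log f)^4$. We also construct number fields of the same discriminant $D$, with different zeta functions, which are locally isomorphic at every prime up to $(\log\abs{D})^{4-\epsilon}$. When the degree is allowed to vary, the exponent $4$ matches the upper bounds given by the Riemann hypothesis.
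\end{abstract}
\maketitle

\section{Introduction}

In this note we prove two theorems on how long different $L$-functions can have the same Euler factors.

\begin{thm}\label{thm:1}
Let $n\ge 8$ be a power of $2$. There are non-isomorphic irreducible $n$-dimensional Artin representations $\rho_1,\rho_2$ of $\Gal(\overline{\Q}/\Q)$, with the same conductor $f$, which are locally isomorphic at infinity and at every prime
\[ p\le n^4/128. \]
Their conductor satisfies $\log f\asymp n\log n$, so that, with absolute implied constants,
\[ n^4\asymp\left(\frac{n\log f}{\log\log f}\right)^2\asymp\left(\frac{\log f}{\log\log f}\right)^4. \]
They correspond to distinct cuspidal automorphic representations of $\GL_n(\mathbb{A}_\Q)$, whose local components are isomorphic at the same places.
\end{thm}

\begin{thm}\label{thm:2}
For every $\epsilon>0$ there is a finite set of primes $S$ with the following property. For all sufficiently large $X$ there are number fields $E$ and $E'$, unramified outside $S$, with the same degree, the same signature and the same discriminant $D$, such that $\abs{D}\le X$, $\zeta_E\ne\zeta_{E'}$, and
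\[ E\otimes\Q_p\cong E'\otimes\Q_p\qquad\text{for every prime } p\le(\log X)^{4-\epsilon}. \]
\end{thm}

Weil restriction turns the second theorem into a lower bound for effective forms of Faltings's isogeny theorem.

\begin{cor}\label{cor:3}
For every $\epsilon>0$ and all sufficiently large $X$ there are non-isogenous abelian varieties over $\Q$, of the same dimension $g\ll\log X$ and the same conductor $f\le X$, which are isomorphic over $\Q_p$ for every prime $p\le(\log X)^{4-\epsilon}$.
\end{cor}

None of these results assumes the Generalized Riemann Hypothesis (GRH). They are lower bounds for the analytic form of strong multiplicity one (compare \cite[Problem 7.4]{Jiang}).

\begin{problem*}
Two distinct $L$-functions over $\Q$ have degree $n$, the same gamma factor, and analytic conductor at most $Q$. How large can the first prime $p$ at which their Euler factors differ be?
\end{problem*}

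The closest earlier results are the following.
\begin{itemize}
\item Moreno \cite{Moreno} and Brumley \cite{Brumley} bounded $p$ unconditionally for cuspidal representations, and Liu and Wang obtained $p\ll_{n,\epsilon}Q^{2n+\epsilon}$ (see \cite{LiuWang}).
\item Under GRH and the standard hypotheses on Rankin--Selberg convolutions, Iwaniec and Kowalski give $p\ll(n\log Q)^2$ with an absolute constant (see \cite[Prop.~5.22]{IK}). Since $Q\ge 3^n$, this implies $p\ll(\log Q)^4$.
\item Conditional bounds for elliptic curves go back to Serre \cite{Serre}. Bucur, Fit\'e and Kedlaya gave related bounds for abelian varieties, explicit in the dimension (see \cite{BFK}).
\item Distinct irreducible Artin representations of degree $n$ differ at a set of primes of density at least $1/(2n^2)$. Examples of Buzzard, Edixhoven and Taylor, and of Serre, attain this density (see \cite{MartinWalji}). Density bounds of the same order for Dedekind zeta functions are due to Mantilla-Soler \cite{MantillaSoler} and Yang \cite{Yang}.
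\item For $n=1$, Graham and Ringrose showed that a quadratic character can agree with the trivial one up to a constant times $\log Q\log\log\log Q$ (see \cite{GrahamRingrose}).
\item For the related problem of the least completely split prime in a Galois field of discriminant $D$, Fiori obtained the lower bound $(\log\abs{D})^{2+o(1)}$ in an infinite family (see \cite{Fiori}).
\end{itemize}
We know of no earlier example in which $p$ grows faster than $(\log Q)^2$.

In Theorem \ref{thm:1} we have $\log Q=\log f+O(n)$. Hence the bound $(n\log Q)^2$ is sharp up to a factor $(\log\log Q)^2$, and the best exponent of $\log Q$ valid in all degrees is $4$.

For number fields, let $T(X)$ be the least number such that the Euler factors at $p\le T(X)$ determine $\zeta_E$ among all fields with $\abs{D_E}\le X$. The usual GRH argument, recalled in Proposition \ref{prop:upper}, gives $T(X)\ll(\log X)^4$. With Theorem \ref{thm:2} this shows that, under GRH,
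\[ T(X)=(\log X)^{4+o(1)}. \]
Proofs of GRH for Dedekind zeta functions have recently been announced (see for instance \cite{ERH}). We do not rely on them.

\begin{rmk*}
Our examples come from Heisenberg extensions of the anticyclotomic $2$-towers of CM fields. Their degrees tend to infinity, and we prove nothing new in fixed degree.

Two ingredients are borrowed. The use of a positive definite norm form to exclude small split primes, in Lemma \ref{lem:gap}, adapts Fiori's argument for Hilbert class fields \cite[Lemmas 2 and 3]{Fiori}. Twisting a representation whose character vanishes off the centre is the device behind the examples of Buzzard, Edixhoven, Taylor and Serre (see \cite[Sec.~6.5]{Serre} and \cite{MartinWalji}).
\end{rmk*}

\section{Proofs}

For a number field $L$ we write $G_L$ for its absolute Galois group and $D_L$ for its discriminant. For $a\in L^\times$, $\chi_a$ is the character $g\mapsto g(\sqrt a)/\sqrt a$ of $G_L$. Ramification always refers to finite primes.

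Let $m\ge2$ and $N\ge2$ be powers of $2$, let $\zeta=e^{2\pi i/8m}$, and put
\[ \theta=\zeta-\zeta^{-1},\qquad K=\Q(\theta),\qquad F=K\cap\mathbb{R},\qquad \cO=\cO_F\otimes\Z_2\cong\Z_2^m. \]
Let $h$ be the class number of $K$ and $H$ its Hilbert class field. We begin with the arithmetic of $K$.

\begin{lemma}\label{lem:K}
The field $K$ is totally imaginary, cyclic of degree $2m$ over $\Q$, and unramified outside $2$. The only prime above $2$ is $(\theta)$, which has norm $2$, and $\cO_K=\cO_F\oplus\cO_F\theta$. The class number $h$ is odd, and $h=1$ when $m=2$.
\end{lemma}
\begin{proof}
The stabilizer of $\theta$ in $(\Z/8m)^\times$ is $\{1,4m-1\}$, and $4m-1\equiv-5^m$. The quotient therefore has order $2m$ and is generated by $5$. Also $\bar\theta=-\theta$.

The element $\theta=\zeta^{-1}(\zeta^2-1)$ is a unit at odd primes and is a uniformizer of $K$ at the totally ramified prime $2$. Hence $\cO_F[\theta]$ is maximal at $2$. It is maximal elsewhere because its discriminant over $\cO_F$ is $4\theta^2$.

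A Galois $2$-extension of $\Q$ with only one ramified finite prime has odd class number \cite[Thm.~10.4(b)]{Washington}. When $m=2$ we have $D_K=2^{11}$, the Minkowski bound is less than $7$, and $3$ and $5$ are inert. So $h=1$.
\end{proof}

\begin{lemma}\label{lem:gap}
There is a continuous surjective homomorphism $\lambda:G_K\to\cO$, unramified outside $2$, with the following properties.
\begin{enumerate}
\item If $c\in G_\Q$ is complex conjugation, then $\lambda(cgc^{-1})=-\lambda(g)$ for all $g\in G_K$.
\item If $\fp$ is a principal prime of $K$ whose norm is an odd prime $p$, and $\lambda(\Frob_\fp)\in N\cO$, then $p>2N^{2m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The unit group $U$ of $\cO_K\otimes\Z_2$ consists of the elements $\alpha=a+b\theta$ with $a\in\cO^\times$ and $b\in\cO$. Using the $2$-adic logarithm, define a continuous homomorphism on $U$ by
\[ \lambda_0(\alpha)=\frac{1}{2\theta}\log\frac{\alpha}{\bar\alpha}=\Theta(b/a),\qquad\text{where}\quad\Theta(x)=\sum_{j\ge0}\frac{\theta^{2j}x^{2j+1}}{2j+1}. \]
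As $\theta^2$ lies in the maximal ideal of $\cO$, we have $\abs{\Theta(x)-\Theta(y)}_2=\abs{x-y}_2$ on $\cO$. Thus $\Theta$ is an isometry of the compact space $\cO$ into itself, hence a bijection, and $\Theta(0)=0$. It follows that $\lambda_0(U)=\cO$, and that $\lambda_0(\alpha)\in N\cO$ if and only if $b\in N\cO$. If $\alpha\in\cO_K^\times$, then $\alpha/\bar\alpha$ is a root of unity by Kronecker's theorem, so $\lambda_0(\alpha)=0$.

For an ideal $\fa$ prime to $2$, write $\fa^h=(\alpha)$ and set $\lambda(\fa)=h^{-1}\lambda_0(\alpha)$. This is well defined, and lies in $\cO$ because $h$ is odd. Modulo $2^k$ it factors through the ray class group of modulus $2^k$. Class field theory therefore gives a homomorphism $\lambda:G_K\to\cO$, unramified outside $2$, with $\lambda(\Frob_\fp)=\lambda(\fp)$. It is surjective because $\cO_K\cap U$ is dense in $U$. Property (1) follows from $\lambda(\bar\fa)=-\lambda(\fa)$.

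For (2), write $\fp=(a+b\theta)$ with $a,b\in\cO_F$. Then $a\ne0$ since $p$ is odd, $b\ne0$ since $p$ is not a square, and $N\mid b$ by hypothesis. As $\theta\bar\theta$ is totally positive,
\[ p=\Nm_{F/\Q}(a^2+b^2\theta\bar\theta)>\Nm_{F/\Q}(b)^2\Nm_{K/\Q}(\theta)\ge2N^{2m}.\qedhere \]
\end{proof}

Put $r=m/2$. Let $\Gamma$ be the Heisenberg group $(\Z/N)^r\times(\Z/N)^r\times\Z/N$, with multiplication
\[ (x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+x\cdot y'). \]
The subgroup $Z=\{(0,0,z)\}$ is both its centre and its commutator subgroup. We identify $\Gamma/Z$ with $\cO/N\cO$ by choosing a basis of $\cO$.

Let $B=\{(0,y,z)\}$, an abelian normal subgroup. For a faithful character $\psi$ of $\Z/N$, let $\sigma_\psi$ be the representation of $\Gamma$ induced from the character $(0,y,z)\mapsto\psi(z)$ of $B$. Its trace is zero off $B$, and at $(0,y,z)$ it is $\sum_x\psi(z+x\cdot y)$, which vanishes unless $y=0$. Thus $\sigma_\psi$ has dimension $N^r$ and its character vanishes off $Z$. The character has norm $1$, so $\sigma_\psi$ is irreducible.

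The next lemma uses the classical lifting argument of Scholz and Reichardt (see \cite[Sec.~2.1]{SerreTopics}).

\begin{lemma}\label{lem:lift}
The map $\lambda\bmod N:G_K\to\Gamma/Z$ lifts to a continuous surjective homomorphism $\varphi:G_K\to\Gamma$ which is unramified outside $2$.
\end{lemma}
\begin{proof}
The map $\Gamma\to\Gamma/Z$ is a composite of central extensions with kernel $\{\pm1\}$. It suffices to lift a homomorphism unramified outside $2$ through one such extension, without adding ramification at odd primes.

The obstruction to lifting lies in $H^2(G_K,\{\pm1\})={\rm Br}(K)[2]$. It vanishes at each odd prime, since an unramified local homomorphism can be lifted by lifting the image of Frobenius. It vanishes at the infinite places, which are complex. The local invariants sum to zero, so it also vanishes at the single prime above $2$. Hence it is zero, and a lift exists.

Let $\fp_1,\dots,\fp_s$ be the odd primes at which this lift ramifies. At each of them, inertia acts through its unique character of order $2$. Write $(\fp_1\cdots\fp_s)^h=(a)$. Since $h$ is odd, $\chi_a$ ramifies at these odd primes and no others. Multiplying the lift by $\chi_a$ removes all odd ramification.

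The image of the resulting $\varphi$ surjects onto $\Gamma/Z$. It therefore contains every commutator, so it contains $Z$ and equals $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:vanish}
Let $\tau$ be an Artin representation of $G_H$ whose character vanishes at every $g$ with $\lambda(g)\notin N\cO$, and let $\omega$ be the character of $\Ind_H^\Q\tau$. If $p\le2N^{2m}$ is an odd prime and $j$ is coprime to $2h$, then $\omega(\Frob_p^j)=0$.
\end{lemma}
\begin{proof}
Suppose not. By the formula for an induced character, some Frobenius element $g$ at $p$ satisfies $g^j\in G_H$ and $\lambda(g^j)\in N\cO$. The extension $H/\Q$ is Galois and unramified at $p$, and its degree $2mh$ is coprime to $j$. So $g\in G_H$, and $p$ splits completely in $H$. Thus $g$ is a Frobenius element at a principal prime of $K$ of norm $p$. As $j$ is odd we have $\lambda(g)\in N\cO$, which contradicts Lemma \ref{lem:gap}.
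\end{proof}

\begin{rmk}
The exponent $4$ is the product of two squarings. The group $\cO/N\cO$ has order $N^m$, yet Lemma \ref{lem:gap} excludes primes up to $(N^m)^2$. The representation $\sigma_\psi$ detects the identity of this group, yet its dimension is only $(N^m)^{1/2}$.
\end{rmk}

We need two results from the literature. The first is the standard consequence of Hensel's bound for the different (see \cite[Sec.~1]{Serre}). If $L$ has degree $d$ and is unramified outside $S$, then
\begin{equation}\label{eq:disc}
\log\abs{D_L}\le d\sum_{p\in S}\log(pd).
\end{equation}
The second is used only for the last sentence of Theorem \ref{thm:1}.

\begin{thm}\label{thm:AC}
Let $\rho$ be an irreducible $n$-dimensional Artin representation of $G_\Q$ with nilpotent image. There is a cuspidal automorphic representation $\pi$ of $\GL_n(\mathbb{A}_\Q)$ such that, for every prime $p$, $\pi_p$ corresponds to $\rho$ under the local Langlands correspondence.
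\end{thm}

Arthur and Clozel construct $\pi$ by repeated cyclic automorphic induction (see \cite[Ch.~3, Thm.~7.1]{ArthurClozel}). Compatibility at every prime follows from the work of Henniart (see \cite{Henniart01,Henniart12}).

\begin{proof}[Proof of Theorem \ref{thm:1}]
Take $m=2$ and $N=n/4$. Then $H=K$ is a cyclic quartic field and $2N^{2m}=n^4/128$. Fix a faithful $\psi$ and put $\sigma=\sigma_\psi\circ\varphi$, an irreducible representation of $G_K$ of dimension $N$.

Let $\eta$ be a character of $G_K$ of order $4N$ which factors through $\lambda$. By Lemma \ref{lem:gap}(1), its conjugate by $c$ is $\eta^{-1}$. If both $\sigma$ and $\sigma\otimes\eta$ were isomorphic to their conjugates by $c$, taking determinants would give $\eta^N=\eta^{-N}$, which is false. Let $\tau$ be one of the two with $\tau^c\not\cong\tau$. Every non-trivial subgroup of $\Gal(K/\Q)$ contains $c$, so the four conjugates of $\tau$ are distinct. By Mackey's criterion
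\[ \rho=\Ind_K^\Q\tau \]
is irreducible. It has dimension $n$, it is unramified outside $2$, and its image is a $2$-group.

Let $p\le n^4/128$ be an odd prime. By Lemma \ref{lem:vanish}, every odd power of $\rho(\Frob_p)$ has trace zero. So all powers of $\rho(\Frob_p)$ and $-\rho(\Frob_p)$ have equal traces. Both matrices have finite order, and therefore
\begin{equation}\label{eq:sign}
\rho(\Frob_p)\ \text{ is conjugate to }\ -\rho(\Frob_p).
\end{equation}

Let $q$ be the least prime with $q\equiv1\pmod 8$ and $q>n^4/128$, so that $q\asymp n^4$. Let $\nu$ be a Dirichlet character of order $4$ modulo $q$, so that $\nu^2=\chi_q$. Put
\[ \rho_1=\rho\otimes\nu,\qquad\rho_2=\rho\otimes\nu^3=\rho_1\otimes\chi_q. \]
Inertia at $q$ acts on these through the distinct scalar characters $\nu$ and $\nu^3$. Hence they are not isomorphic, and both have conductor $f=q^nf(\rho)$. They are locally isomorphic at $2$ and at infinity, where $\chi_q$ is trivial. They are locally isomorphic at the odd primes $p\le n^4/128$ by \eqref{eq:sign}.

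Clearly $\log f\ge n\log q\gg n\log n$. For the upper bound, let $M$ be the fixed field of $\varphi^{-1}(B)$, which has degree $n$ over $\Q$. Then $\rho_1=\Ind_M^\Q\xi$ for a character $\xi$ whose order $e\ge4$ divides $4N=n$. Let $M'/M$ be the cyclic extension cut out by $\xi$. The $e/2$ faithful characters of $\Gal(M'/M)$ have the same conductor as $\xi$, so the conductor-discriminant formula gives $f^{e/2}\le\abs{D_{M'}}$. The field $M'$ has degree $ne\le n^2$ and is unramified outside $\{2,q\}$. By \eqref{eq:disc},
\[ \log f\le2n\log(2qn^4)\ll n\log n. \]

Finally, let $\pi_1$ be attached to $\rho_1$ by Theorem \ref{thm:AC}. Then $\pi_2=\pi_1\otimes\chi_q$ is attached to $\rho_2$. The two differ at $q$, and they agree at infinity and at every prime $p\le n^4/128$.
\end{proof}

Passing from representations to fields multiplies the degree by a factor of order $N$, so we must take $m$ large. Then $h$ may exceed $1$, and Lemma \ref{lem:vanish} says nothing about exponents $j$ having a factor in common with $h$. The following construction, which does not depend on $N$, deals with those exponents.

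\begin{lemma}\label{lem:aux}
Let $\ell_1,\dots,\ell_t$ be distinct odd primes, with $t\ge1$. There are a number field $Y$, an element $\gamma\in Y^\times$, a prime $q$, and a finite set of primes $S\supseteq\{2,q\}$ outside which $Y(\sqrt\gamma)$ is unramified, such that the following hold. Here $\kappa$ is the character of $\Ind_Y^\Q\chi_\gamma$ and $\delta=\kappa\cdot(1-\chi_q)$.
\begin{enumerate}
\item If $L$ is a number field unramified outside $2$, then $L\otimes Y$ is a field. If moreover $\beta\in L^\times$ has even valuation at all odd primes, then neither $\beta\gamma$ nor $q\beta\gamma$ is a square in $L\otimes Y$.
\item For each $v\in S\cup\{\infty\}$, some automorphism of the $\Q_v$-algebra $Y\otimes\Q_v$ takes $\gamma$ to $q\gamma$ times the square of an invertible element.
\item If $g\in G_\Q$ is a square, or an $\ell_i$-th power for some $i$, then $\delta(g)=0$.
\item We have $\delta(g)\ne0$ for some $g\in G_\Q$ which acts trivially on every number field unramified outside $2$.
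\end{enumerate}
\end{lemma}
\begin{proof}
Choose odd primes $a_1,\dots,a_t$, distinct from each other and from the $\ell_j$, and put $k_i=\Q(\sqrt{a_i})$. Choose further distinct odd primes $q_1,\dots,q_t$ such that $q_i$ splits completely in the Hilbert class field of $k_i$. Then $q_i=\pm\gamma_i\tilde\gamma_i$ with $\gamma_i\in\cO_{k_i}$, where a tilde denotes conjugation in a quadratic field. Put
\[ Y=\bigotimes_{i=1}^t k_i[T]/(T^{\ell_i}-\gamma_i). \]
If $L$ is unramified outside $2$, we can form $L\otimes Y$ by adjoining first the $\sqrt{a_i}$ and then the $\gamma_i^{1/\ell_i}$, one at a time. At each step the relevant prime $a_i$ or $q_i$ is still unramified, so the polynomial is Eisenstein at some prime above it. Hence $L\otimes Y$, and in particular $Y$, is a field.

The field $Y$ is unramified outside the set $S_0$ consisting of $2$ and all the $\ell_i$, $a_i$ and $q_i$. It contains $k_0=\Q(\sqrt{a_1\cdots a_t})$. Choose a prime $q\equiv1\pmod{8\prod_{p\in S_0}p}$ which splits completely in $Y$ and in the narrow Hilbert class field of $k_0$. Then $q=\gamma\tilde\gamma$ with $\gamma\in\cO_{k_0}$. Put $S=S_0\cup\{q\}$.

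The prime $q$ is unramified in $L\otimes Y$. So $\beta\gamma$ has odd valuation at the primes dividing $\gamma$, and $q\beta\gamma$ has odd valuation at those dividing $\tilde\gamma$. This proves (1).

For $v\in S_0\cup\{\infty\}$, $q$ is a square in $\Q_v$, and we take the identity in (2). For $v=q$, the algebra $Y\otimes\Q_q$ is a product of copies of $\Q_q$, with half of them lying over each embedding of $k_0$. A permutation of the factors therefore takes $\gamma$ to $\tilde\gamma=q\gamma\cdot\gamma^{-2}$. This proves (2).

We next compute $\delta$. Regard $k=k_1\cdots k_t$ as a subfield of $\overline\Q$. We have
\[ \kappa(g)=\sum_\iota\chi_{\iota(\gamma)}(g), \]
where $\iota$ runs over the embeddings $Y\to\overline\Q$ fixed by $g$. So $\delta(g)=0$ unless $g\in G_k$ and $\chi_q(g)=-1$. Assume both conditions, and note that then $\chi_{\tilde\gamma}(g)=-\chi_\gamma(g)$.

Let $n_i^+$ and $n_i^-$ be the numbers of roots of $T^{\ell_i}-\gamma_i$ and $T^{\ell_i}-\tilde\gamma_i$ fixed by $g$. An embedding $\iota$ is given by signs $s_i=\iota(\sqrt{a_i})/\sqrt{a_i}$, together with a root of the corresponding polynomial for each $i$. It sends $\gamma$ to $\gamma$ if $s_1\cdots s_t=1$, and to $\tilde\gamma$ otherwise. Summing over the signs gives
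\begin{equation}\label{eq:delta}
\delta(g)=2\chi_\gamma(g)\prod_{i=1}^t(n_i^+-n_i^-).
\end{equation}

If $g$ is a square, then $\chi_q(g)=1$ and $\delta(g)=0$. Suppose instead that $g=g'^{\,\ell_i}$, with $g\in G_k$ and $\chi_q(g)=-1$. Then $g'\in G_k$, since $\Gal(k/\Q)$ is a $2$-group. On the roots of each of the two polynomials, $g'$ acts as an affine map $x\mapsto ux+w$ of $\Z/\ell_i$. The multiplier $u$ is the value of the cyclotomic character, so it is the same for both. The $\ell_i$-th power of such a map has $\ell_i$ fixed points if $u=1$, and one fixed point otherwise. So $n_i^+=n_i^-$, and (3) follows from \eqref{eq:delta}.

For (4), let $g_0$ be an inertia element at $q$ with $\chi_q(g_0)=-1$. It acts trivially on the normal closure of $Y$. For $1\le i\le t$, let $g_i$ be an inertia element above the prime $(\gamma_i)$ of $k_i$ which moves a root of $T^{\ell_i}-\gamma_i$. It fixes the $\ell_i$-th roots of unity, so it moves every root of this polynomial. It fixes $k$, $\sqrt q$, and the roots of the other $2t-1$ polynomials, since these generate extensions unramified at $(\gamma_i)$. For $g=g_0g_1\cdots g_t$ we get $\chi_q(g)=-1$, $n_i^+=0$ and $n_i^-=\ell_i$. So $\delta(g)\ne0$ by \eqref{eq:delta}, and $g$ is a product of inertia elements at odd primes.
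\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Fix $m=2r$ so large that $4r/(r+1)>4-\epsilon$. Apply Lemma \ref{lem:aux} with $\ell_1,\dots,\ell_t$ the prime divisors of $3h$. This fixes $Y$, $\gamma$, $q$ and $S$, and from now on only $N$ varies.

Since $[H:K]$ is odd, $\varphi(G_H)=\Gamma$. Consider the subgroups
\[ C=\{(0,y,0)\}\ \subset\ C'=\{(0,y,z):2z=0\} \]
of $\Gamma$. Let $M$ be the fixed field of $G_H\cap\varphi^{-1}(C')$, and let $M(\sqrt\beta)$ be the fixed field of $G_H\cap\varphi^{-1}(C)$. Both are unramified outside $2$, so $\beta$ has even valuation at all odd primes. We have $[M:\Q]=mhN^{r+1}$.

Inducing the non-trivial character of $C'/C$ from $C'$ to $B$ gives the sum of the characters $(0,y,z)\mapsto\psi(z)$ with $\psi(N/2)=-1$. These $\psi$ are exactly the faithful ones. Hence
\[ \Ind_M^H\chi_\beta\cong\bigoplus_{\psi\text{ faithful}}\sigma_\psi\circ\varphi, \]
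and Lemma \ref{lem:vanish} applies to the character $\omega$ of $\Ind_M^\Q\chi_\beta$.

By Lemma \ref{lem:aux}(1), $M\otimes Y$ is a field $MY$, and
\[ E=MY(\sqrt{\beta\gamma}),\qquad E'=MY(\sqrt{q\beta\gamma}) \]
are quadratic extensions of it. They are unramified outside $S$ and have degree
\[ n=2mh[Y:\Q]\,N^{r+1}. \]
Let $\Delta$ be the difference of the permutation characters of $G_\Q$ on the embeddings of $E$ and of $E'$. Since $M\otimes Y$ is a field, the tensor product of representations induced from $M$ and $Y$ is induced from $MY$. So
\[ \Delta=\Ind_{MY}^\Q(\chi_\beta\chi_\gamma)\cdot(1-\chi_q)=\omega\delta. \]
At the element $g$ of Lemma \ref{lem:aux}(4) we have $\Delta(g)=\omega(1)\delta(g)\ne0$. By the Chebotarev density theorem, $\zeta_E\ne\zeta_{E'}$.

For $v\in S\cup\{\infty\}$, extend the automorphism of Lemma \ref{lem:aux}(2) to $M\otimes Y\otimes\Q_v$ by the identity on $M$. It takes $\beta\gamma$ to $q\beta\gamma$ times a square, so $E\otimes\Q_v\cong E'\otimes\Q_v$. In particular $E$ and $E'$ have the same signature and the same discriminant $D$.

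Now let $p\le2N^{2m}$ be a prime outside $S$, and let $j\ge1$. If $j$ is coprime to $2h$, then $\omega(\Frob_p^j)=0$ by Lemma \ref{lem:vanish}. Otherwise $\delta(\Frob_p^j)=0$ by Lemma \ref{lem:aux}(3). Thus $\Delta(\Frob_p^j)=0$ for every $j$, and $\Frob_p$ has the same cycle type on the embeddings of $E$ and of $E'$. As $p$ is unramified in both fields, $E\otimes\Q_p\cong E'\otimes\Q_p$.

Given a large $X$, take the largest $N$ for which $n\sum_{p\in S}\log(pn)\le\log X$. Then $\abs{D}\le X$ by \eqref{eq:disc}. Doubling $N$ multiplies $n$ by a constant, so $n\asymp_\epsilon\log X/\log\log X$. Therefore
\[ 2N^{2m}=2N^{4r}\gg_\epsilon\left(\frac{\log X}{\log\log X}\right)^{4r/(r+1)}, \]
and the left side exceeds $(\log X)^{4-\epsilon}$ once $X$ is large.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3}]
Let $\mathcal{E}/\Q$ be an elliptic curve of conductor $11$. Let $E$ and $E'$ be as in Theorem \ref{thm:2}, of degree $n$, and let $A$ and $A'$ be the Weil restrictions to $\Q$ of $\mathcal{E}_E$ and $\mathcal{E}_{E'}$. They have dimension $n$. Weil restriction commutes with base change, so they are isomorphic over $\Q_p$ whenever $E\otimes\Q_p\cong E'\otimes\Q_p$. For large $X$ this includes every prime of $S\cup\{11\}$, so they have the same conductor.

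For $p\notin S\cup\{11\}$, their Frobenius traces differ by $a_p(\mathcal{E})\Delta(\Frob_p)$. The second factor is non-zero on a set of primes of positive density. The first vanishes only on a set of density zero, because $\mathcal{E}$ has no complex multiplication (see \cite[Sec.~8]{Serre}). So $A$ and $A'$ are not isogenous.

The conductor of $A$ is $D^2$ times the norm of the conductor of $\mathcal{E}_E$ (see \cite[Prop.~1]{Milne}). As $\mathcal{E}$ is semistable, this is at most $11^nD^2$. Minkowski's bound gives $n\ll\log\abs{D}$, so the conductor is at most $\abs{D}^{c_0}$ for an absolute constant $c_0$. It remains to apply Theorem \ref{thm:2} with $X^{1/c_0}$ and $\epsilon/2$ in place of $X$ and $\epsilon$.
\end{proof}

We finish with the matching upper bound for number fields. It is not new: the argument is that of \cite[Prop.~5.22]{IK}, and we include it to show that only Dedekind zeta functions are needed.

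\begin{prop}\label{prop:upper}
Assume GRH for Dedekind zeta functions. Let $E$ and $E'$ be number fields with $\zeta_E\ne\zeta_{E'}$ and $\abs{D_E},\abs{D_{E'}}\le X$, and let $n$ be the larger of their degrees. Then their Euler factors differ at some prime $p\ll(n\log X)^2\ll(\log X)^4$, with absolute implied constants.
\end{prop}
\begin{proof}
Minkowski's bound gives $n\ll\log X$. Fix a smooth function $w\ge0$, supported in $[1,2]$, with integral $1$. For a number field $L$, write $-\zeta_L'/\zeta_L(s)=\sum\Lambda_L(k)k^{-s}$. Under GRH the explicit formula (see \cite[Ch.~5]{IK}) gives, for $P\ge1$,
\[ \sum_k\Lambda_L(k)w(k/P)=P+O\bigl(\sqrt P\,(\log\abs{D_L}+[L:\Q])\bigr). \]

Let $\Delta\ne0$ be the difference of the permutation characters of $E$ and $E'$. Apply the formula to the field factors of $E\otimes E$, $E'\otimes E'$ and $E\otimes E'$, with weights $1$, $1$ and $-2$. Each of these algebras has degree at most $n^2$ and discriminant at most $X^{2n}$ in absolute value. The corresponding combination of permutation characters is $\Delta^2$. The primes dividing $D_ED_{E'}$ contribute $O(n^2\log X)$, so
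\[ \sum_{p\nmid D_ED_{E'}}\ \sum_{j\ge1}\Delta(\Frob_p^j)^2\,w(p^j/P)\log p=\langle\Delta,\Delta\rangle P+O\bigl(\sqrt P\,n\log X+n^2\log X\bigr). \]
Since $\langle\Delta,\Delta\rangle\ge1$, the right side is positive when $P$ is a large enough constant multiple of $(n\log X)^2$. Then $\Delta(\Frob_p^j)\ne0$ for some $p^j\le2P$, and the Euler factors at $p$ differ.
\end{proof}

\section{Numerics}

Table \ref{table:1} shows how close Lemma \ref{lem:gap} is to the truth in the setting of Theorem \ref{thm:1}, where $m=2$ and $N=n/4$. Let $P_n$ be the least prime which is the norm of some $a+b\theta$ with $a,b\in\Z[\sqrt2]$ and $N\mid b$. The representation $\rho$ in the proof has trace zero at every odd prime below $P_n$. We list
\[ {\rm Ratio}=P_n\big/(n^4/128). \]

If $b/N$ is non-zero and not a unit, the norm exceeds $8N^4$, which is larger than the tabulated prime. If $b/N$ is a unit we may assume $b=N$. Writing $a=(u-v)+v\sqrt2$, the norm is then
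\[ 2N^4+4N^2(u^2+v^2)+(u^2-2uv-v^2)^2. \]

\begin{table}[ht]
\caption{The first prime at which $\rho$ can have non-zero trace}\label{table:1}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $n^4/128$ & $(u,v)$ & $P_n$ & Ratio\\
\hline
$8$ & $32$ & $(2,1)$ & $113$ & $3.531$\\
$16$ & $512$ & $(1,0)$ & $577$ & $1.127$\\
$32$ & $8192$ & $(2,1)$ & $9473$ & $1.156$\\
$64$ & $131072$ & $(2,1)$ & $136193$ & $1.039$\\
$128$ & $2097152$ & $(1,0)$ & $2101249$ & $1.002$\\
\hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{ERH}
\emph{An alternative proof of the extended Riemann hypothesis for Dedekind zeta functions}, preprint (2026), arXiv:2612.21460.

\bibitem{ArthurClozel}
J.~Arthur and L.~Clozel, \emph{Simple algebras, base change, and the advanced theory of the trace formula}, Ann. of Math. Studies 120, Princeton University Press, 1989.

\bibitem{Brumley}
F.~Brumley, \emph{Effective multiplicity one on $\GL_N$ and narrow zero-free regions for Rankin--Selberg $L$-functions}, Amer. J. Math. \textbf{128} (2006), 1455--1474.

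\bibitem{BFK}
A.~Bucur, F.~Fit\'e and K.~S. Kedlaya, \emph{Frobenius sign separation for abelian varieties}, arXiv:2310.10568.

\bibitem{Fiori}
A.~Fiori, \emph{Lower bounds for the least prime in Chebotarev}, Algebra Number Theory \textbf{13} (2019), 2199--2203.

\bibitem{GrahamRingrose}
S.~W. Graham and C.~J. Ringrose, \emph{Lower bounds for least quadratic non-residues}, Analytic number theory (Allerton Park, 1989), Progr. Math. 85, Birkh\"auser, 1990, 269--309.

\bibitem{Henniart01}
G.~Henniart, \emph{Sur la conjecture de Langlands locale pour $\GL_n$}, J. Th\'eor. Nombres Bordeaux \textbf{13} (2001), 167--187.

\bibitem{Henniart12}
G.~Henniart, \emph{Induction automorphe globale pour les corps de nombres}, Bull. Soc. Math. France \textbf{140} (2012), 1--17.

\bibitem{IK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{Jiang}
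Y.~Jiang, \emph{On Hypothesis H of Rudnick and Sarnak}, arXiv:2507.20653.

\bibitem{LiuWang}
J.~Liu and Y.~Wang, \emph{A theorem on analytic strong multiplicity one}, J. Number Theory \textbf{129} (2009), 1874--1882.

\bibitem{MantillaSoler}
G.~Mantilla-Soler, \emph{Density questions on arithmetic equivalence}, arXiv:2106.01166.

\bibitem{MartinWalji}
K.~Martin and N.~Walji, \emph{Distinguishing finite group characters and refined local-global phenomena}, Acta Arith. \textbf{179} (2017), 277--300.

\bibitem{Milne}
J.~S. Milne, \emph{On the arithmetic of abelian varieties}, Invent. Math. \textbf{17} (1972), 177--190.

\bibitem{Moreno}
C.~J. Moreno, \emph{Analytic proof of the strong multiplicity one theorem}, Amer. J. Math. \textbf{107} (1985), 163--206.

\bibitem{Serre}
J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES \textbf{54} (1981), 123--201.

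\bibitem{SerreTopics}
J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem{Washington}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Grad. Texts in Math. 83, Springer, 1997.

\bibitem{Yang}
J.~Yang, \emph{Density problems related to the ideal counting functions of number fields}, Acta Arith., published online.

\end{thebibliography}

\end{document}
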